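\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On H\"older Equicontinuity of the Integrated Density of States:
A Second Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_\lambda=H_0+\lambda V$ be a random Schr\"odinger operator on $\Z^d$
with translation invariant hopping and a centered i.i.d.\ potential with
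bounded density. Fischer and Hasler proved that, at regular energies of $H_0$,
the integrated density of states is H\"older continuous uniformly in $\lambda$,
with an exponent which tends to $2/3$ as the number of finite moments grows.
We give a short proof which needs neither a resolvent expansion nor a finite
volume approximation. It requires only a finite second moment and gives the
exponent $2/3$ up to a logarithmic factor.
\end{abstract}

\section{Introduction}

This note concerns the Anderson model \cite{And58,CL90}
\[
 H_\lambda=H_0+\lambda V_\omega,\qquad \lambda\ge0,
\]
on $\ell^2(\Z^d)$. Two hypotheses are in force throughout.
\begin{enumerate}
\item $H_0$ is bounded and selfadjoint, and it commutes with all shifts
$(S_\xi\psi)(x)=\psi(x+\xi)$, $\xi\in\Z^d$.
\item $V=V_\omega$ multiplies by $\omega=(\omega_x)_{x\in\Z^d}$, a family of
i.i.d.\ real random variables whose law has a bounded density $\rho$.
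\end{enumerate}
The underlying probability space is $\Omega=\R^{\Z^d}$ with the product
measure, and $\E$ is the expectation. For $\lambda>0$ the operator $H_\lambda$
is selfadjoint on the domain of $V$. We write $(\delta_x)_{x\in\Z^d}$ for the
standard basis.

\begin{definition}
The \textbf{density of states measure} is the Borel probability measure
$N_\lambda(M)=\E\langle\delta_0,1_M(H_\lambda)\delta_0\rangle$ on $\R$.
\end{definition}

\begin{definition}
An energy $E$ is a \textbf{regular point of order $\alpha\in(0,1]$} if, for
some $\Gamma\ge1$,
\begin{equation}\label{eq:regular}
 N_0([E-r,E+r])\le\Gamma r^\alpha\qquad\text{for all }r\ge0 .
\end{equation}
For $\alpha=1$ we simply call $E$ a \textbf{regular point}.
\end{definition}

In \cite{FH26a} the bound \eqref{eq:regular} is required only for $r$ up to
some $r_0\in(0,1)$. The two definitions agree, because $N_0(\R)=1$ and $\Gamma$
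may be replaced by $\max\{\Gamma,r_0^{-\alpha}\}$.

The problem is to find exponents $\beta$ for which
\begin{equation}\label{eq:goal}
 N_\lambda([E-\delta,E+\delta])\le C\delta^\beta
 \qquad\text{for all }\lambda,\delta\ge0 .
\end{equation}
Wegner's estimate \cite{Weg81},
\begin{equation}\label{eq:wegner}
 N_\lambda([E-\delta,E+\delta])\le\frac{2\|\rho\|_\infty\,\delta}{\lambda},
 \qquad\lambda>0,
\end{equation}
settles this for $\lambda$ bounded away from zero, so the issue is weak
disorder. Schenker \cite{Sch04} conjectured that $\beta=1$ is possible under
suitable hypotheses on $H_0$ and $\rho$. At regular points he proved
\eqref{eq:goal} with $\beta=q/(2q+1)$, provided that a moment of order $q>2$ is
finite. A uniform H\"older bound also follows from the method of Combes, Hislop
and Klopp \cite{CHK03}, see \cite{HKS05}.

Fischer and Hasler went beyond the exponent $1/2$. Their main theorem
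\cite[Theorem~5.2]{FH26a} is the following. If $E$ is a regular point,
$\E[\omega_0]=0$, and $\E[\omega_0^{2n}]<\infty$ for an integer $n\ge3$, then
\begin{equation}\label{eq:FH}
 N_\lambda([E-\delta,E+\delta])\le C(E,\rho,n)\,\delta^{\frac{2n}{3n+1}}
 \Big(1+\frac{2n}{3n+1}|\ln\delta|\Big)^{\frac{2n}{2n+1}}
\end{equation}
for all $\lambda,\delta\ge0$. (Here and below, such expressions are read as $0$
when $\delta=0$.) Their proof passes to finite tori, expands to high order in
$V$, and estimates the resulting Feynman graphs.

We replace these three steps by one variance computation. Suppose that
$\E[\omega_0]=0$ and $\sigma^2:=\E[\omega_0^2]<\infty$, and put
\begin{equation}\label{eq:J}
 J(E,\delta)=\int\frac{dN_0(t)}{|t-E-i\delta|},\qquad\delta>0 .
\end{equation}
The results are as follows.

\smallskip\noindent
$\bullet$ At every energy $E$,
\[
 N_\lambda([E-\delta,E+\delta])^{1/2}
 \le\sqrt{2\delta J(E,\delta)}+\lambda\sigma J(E,\delta).
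\]
This is Proposition~\ref{prop:key}, the only new ingredient.

\smallskip\noindent
$\bullet$ At a regular point,
\[
 N_\lambda([E-\delta,E+\delta])\le C\,\delta^{2/3}(1+|\ln\delta|)^{2/3}
 \qquad\text{for all }\lambda,\delta\ge0,
\]
with an explicit constant, see Theorem~\ref{thm:main}. This implies
\eqref{eq:FH} for every $n$, without the assumption on higher moments, see
Corollary~\ref{cor:FH}.

\smallskip\noindent
$\bullet$ At a regular point of order $\alpha<1$, the bound \eqref{eq:goal}
holds with $\beta=2\alpha/(2+\alpha)$, see Theorem~\ref{thm:alpha}. For
centered potentials this improves the exponent $\alpha/(1+\alpha)$ of
\cite[Remark~4.2]{FH26a}.

\smallskip
Several ideas in the proof are taken from earlier work. Writing $H_0$ as
$H_\lambda-\lambda V$ next to a spectral projection of $H_\lambda$ comes from
\cite{CHK03}, and the final comparison with Wegner's estimate comes from
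\cite{Sch04}. Both are used in \cite{FH26a}. Placing half of a free resolvent
on each side of $V$, and counting states by a Hilbert--Schmidt norm, is the
idea of the Birman--Schwinger bound \cite{Bir61,Sch61}. What we add is a
partial isometry which lets us apply that idea directly to a spectral
projection of $H_\lambda$ at an arbitrary energy.

The cancellation in a centered potential has been used before to reach the
energy scale $\lambda^2$, see \cite{SSW02,Bou02}. For the discrete Laplacian,
Black, Drogin and Hern\'andez compare smooth spectral projections of $H_\lambda$
and $H_0$ in operator norm down to essentially this scale, by means of the Dyson
series and the noncommutative Khintchine inequality \cite{BDH25,Her25}. A later
preprint of Fischer and Hasler \cite{FH26b} addresses Lipschitz equicontinuity.
We have not been able to consult its text, so we make no comparison with it.

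Section~\ref{sec:identities} records two elementary identities.
Section~\ref{sec:second} contains the main estimate, and
Section~\ref{sec:holder} derives the H\"older bounds. To keep the note
self-contained, Appendix~\ref{app:wegner} proves \eqref{eq:wegner} and
Appendix~\ref{app:integral} estimates $J$.

\section{Averaging Identities}\label{sec:identities}

Let $(\tau_\xi\omega)_x=\omega_{x+\xi}$. A family $A=(A_\omega)$ of bounded
operators is \emph{covariant} if its matrix elements are measurable in $\omega$
and $A_{\tau_\xi\omega}=S_\xi A_\omega S_\xi^*$ for all $\xi\in\Z^d$. Bounded
Borel functions of $H_\lambda$ or of $H_0$ are covariant (for measurability see
\cite[Chapter~V]{CL90}). Sums, products, adjoints and norm limits of covariant
families are again covariant. The first identity is the familiar cyclicity of
the trace per unit volume.

\begin{lemma}\label{lem:cyclic}
If $A$ is covariant, then $\E\|A\delta_0\|^2=\E\|A^*\delta_0\|^2$.
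\end{lemma}

\begin{proof}
Covariance gives
$\langle\delta_x,A_\omega\delta_0\rangle
=\langle\delta_0,A_{\tau_x\omega}\delta_{-x}\rangle$, and $\tau_x$ preserves
the measure. Hence
$\E|\langle\delta_x,A\delta_0\rangle|^2
=\E|\langle A^*\delta_0,\delta_{-x}\rangle|^2$. Sum over $x$.
\end{proof}

\begin{lemma}\label{lem:variance}
Assume $\E[\omega_0]=0$ and $\sigma^2=\E[\omega_0^2]<\infty$. Let
$\varphi\in\ell^2(\Z^d)$ be nonrandom, and let $A$ be a nonrandom bounded
operator commuting with the shifts. Then $\varphi$ is almost surely in the
domain of $V$, and
\[
 \E\|AV\varphi\|^2=\sigma^2\,\|A\delta_0\|^2\,\|\varphi\|^2 .
\]
\end{lemma}

\begin{proof}
The first claim holds because
$\E\sum_x|\omega_x\varphi(x)|^2=\sigma^2\|\varphi\|^2<\infty$. Thus
$AV\varphi=\sum_x\varphi(x)\,\omega_xA\delta_x$ almost surely. Since
$\E[\omega_x\omega_y]=0$ for $x\ne y$, the vectors $\omega_xA\delta_x$ are
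orthogonal in $L^2(\Omega;\ell^2(\Z^d))$. Each has norm $\sigma\|A\delta_0\|$,
so the formula is Pythagoras' theorem.
\end{proof}

\section{Second Moment Estimate}\label{sec:second}

\begin{proposition}\label{prop:key}
Assume $\E[\omega_0]=0$ and $\sigma^2=\E[\omega_0^2]<\infty$. Let $E\in\R$,
$\delta>0$ and $J=J(E,\delta)$. Then for all $\lambda\ge0$
\begin{equation}\label{eq:key}
 N_\lambda([E-\delta,E+\delta])^{1/2}\le\sqrt{2\delta J}+\lambda\sigma J .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
 z=E+i\delta,\qquad D=|H_0-z|,\qquad P=1_{[E-\delta,E+\delta]}(H_\lambda).
\]
The operator $D$ is bounded, nonrandom and translation invariant. It satisfies
$D\ge\delta$ and $\|D^{-1/2}\delta_0\|^2=J$. Define
\[
 B=PDP+\delta(1-P),\qquad W=B^{-1/2}PD^{1/2}.
\]
We have $\delta\le B\le\|D\|$, so $B^{-1/2}$ is a norm limit of polynomials in
$B$ with nonrandom coefficients. Therefore $W$ is covariant. Since $B$ commutes
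with $P$ and $PDP=PB$,
\[
 WW^*=B^{-1/2}PDPB^{-1/2}=P .
\]
In particular $\|W\|\le1$, and Lemma~\ref{lem:cyclic} gives
\begin{equation}\label{eq:NW}
 N_\lambda([E-\delta,E+\delta])=\E\|W^*\delta_0\|^2=\E\|W\delta_0\|^2 .
\end{equation}

To estimate $W\delta_0$, consider the nonrandom vector
\[
 \varphi=(H_0-z)^{-1}D^{1/2}\delta_0,\qquad
 \|\varphi\|^2=\|D^{-1/2}\delta_0\|^2=J .
\]
Almost surely $\varphi$ is in the domain of $V$, and then
$D^{1/2}\delta_0=(H_\lambda-z)\varphi-\lambda V\varphi$. Applying the operator
$B^{-1/2}P=WD^{-1/2}$ to this identity yields
\[
 W\delta_0=B^{-1/2}P(H_\lambda-z)\varphi-\lambda\,WD^{-1/2}V\varphi .
\]
By the spectral theorem
$\|P(H_\lambda-z)\varphi\|\le\sqrt2\,\delta\|\varphi\|$. Together with
$\|B^{-1/2}\|\le\delta^{-1/2}$ and $\|W\|\le1$, this gives
\[
 \|W\delta_0\|\le\sqrt{2\delta J}+\lambda\|D^{-1/2}V\varphi\| .
\]
Lemma~\ref{lem:variance} shows that $\E\|D^{-1/2}V\varphi\|^2=\sigma^2J^2$. Now
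\eqref{eq:key} follows from \eqref{eq:NW} and the triangle inequality in
$L^2(\Omega)$.
\end{proof}

\begin{remark}
At a regular point $J$ is at most logarithmic in $\delta$, whereas
$\E\|VD^{-1}\delta_0\|^2$ can be of order $1/\delta$. The expansion in
\cite{FH26a} estimates powers of an operator of the type $VD^{-1}$, which is
why it has to be carried to high order. The operator $W$ absorbs a factor
$D^{1/2}$ without changing the trace per unit volume. This allows us to use
$D^{-1/2}VD^{-1/2}$ instead, and for that operator first order is enough.
\end{remark}

\section{H\"older Estimates}\label{sec:holder}

It remains to use Proposition~\ref{prop:key} for small $\lambda$ and Wegner's
estimate for large $\lambda$.

\begin{theorem}\label{thm:main}
Assume $\E[\omega_0]=0$ and $\sigma^2=\E[\omega_0^2]<\infty$, and set
$C_\rho=\max\{(\sqrt2+\sigma)^2,\,2\|\rho\|_\infty\}$. For all $E\in\R$,
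$\lambda\ge0$ and $\delta>0$,
\begin{equation}\label{eq:general}
 N_\lambda([E-\delta,E+\delta])\le C_\rho\big(\delta J(E,\delta)\big)^{2/3}.
\end{equation}
If $E$ is a regular point with constant $\Gamma$, then for all
$\lambda,\delta\ge0$
\begin{equation}\label{eq:main}
 N_\lambda([E-\delta,E+\delta])
 \le C_\rho\Gamma^{2/3}\,\delta^{2/3}(1+|\ln\delta|)^{2/3}.
\end{equation}
\end{theorem}

\begin{proof}
Write $N=N_\lambda([E-\delta,E+\delta])$, $J=J(E,\delta)$ and $m=\delta J$. By
\eqref{eq:J} we have $0<m\le1$. If $\lambda J\le m^{1/3}$, then
\eqref{eq:key} gives
\[
 N^{1/2}\le\sqrt2\,m^{1/2}+\sigma m^{1/3}\le(\sqrt2+\sigma)\,m^{1/3}.
\]
If $\lambda J>m^{1/3}$, then \eqref{eq:wegner} gives
\[
 N\le\frac{2\|\rho\|_\infty\,m}{\lambda J}\le2\|\rho\|_\infty\,m^{2/3}.
\]
This proves \eqref{eq:general}. At a regular point
$J\le\Gamma(1+|\ln\delta|)$ by Lemma~\ref{lem:J}, which proves \eqref{eq:main}
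for $\delta>0$. The case $\delta=0$ follows by letting $\delta\downarrow0$.
\end{proof}

The next statement contains Theorem~4.3, Theorem~5.2 and Corollary~5.3 of
\cite{FH26a}.

\begin{corollary}\label{cor:FH}
Assume $\E[\omega_0]=0$ and $\E[\omega_0^2]<\infty$, and let $E$ be a regular
point. Then \eqref{eq:goal} holds for every $\beta\in(0,2/3)$, with $C$
depending only on $\Gamma$, $\rho$ and $\beta$. In particular, \eqref{eq:FH}
holds for every $n\ge1$.
\end{corollary}

\begin{proof}
For $\delta\le1$ use \eqref{eq:main} and the boundedness of
$\delta^{2/3-\beta}(1+|\ln\delta|)^{2/3}$ on $(0,1]$. For $\delta>1$ use
$N_\lambda(\R)=1$. To obtain \eqref{eq:FH}, take $\beta=2n/(3n+1)<2/3$ and note
that the logarithmic factor there is at least one.
\end{proof}

The same estimate also applies to points of lower order, such as the band edges
of the one-dimensional discrete Laplacian.

\begin{theorem}\label{thm:alpha}
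Assume $\E[\omega_0]=0$ and $\sigma^2=\E[\omega_0^2]<\infty$, and let $E$ be a
regular point of order $\alpha<1$. Then for all $\lambda,\delta\ge0$
\[
 N_\lambda([E-\delta,E+\delta])
 \le C(\Gamma,\rho,\alpha)\,\delta^{\frac{2\alpha}{2+\alpha}} .
\]
\end{theorem}

\begin{proof}
As above, it is enough to treat $0<\delta\le1$. Put
$\varepsilon=\delta^{2/(2+\alpha)}\ge\delta$ and $K=\Gamma/(1-\alpha)$.
Lemma~\ref{lem:J} gives $J(E,\varepsilon)\le K\varepsilon^{\alpha-1}$. If
$\lambda\le\varepsilon^{1-\alpha/2}$, we apply \eqref{eq:key} with
$\varepsilon$ in place of $\delta$ and find
\[
 N_\lambda([E-\delta,E+\delta])\le N_\lambda([E-\varepsilon,E+\varepsilon])
 \le(\sqrt{2K}+\sigma K)^2\varepsilon^\alpha .
\]
Otherwise the right hand side of \eqref{eq:wegner} is at most
$2\|\rho\|_\infty\delta\,\varepsilon^{\alpha/2-1}
=2\|\rho\|_\infty\varepsilon^\alpha$.
\end{proof}

\appendix

\section{Wegner Estimate}\label{app:wegner}

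The following result is due to Wegner \cite{Weg81}. We give the usual rank one
argument, which can also be found in \cite[Appendix~A]{FH26a}.

\begin{theorem}
For $\lambda>0$ and every bounded interval $I$ we have
$N_\lambda(I)\le\lambda^{-1}\|\rho\|_\infty|I|$.
\end{theorem}

\begin{proof}
Let $z=t+i\eta$ with $\eta>0$, and let
$g=\langle\delta_0,(H_\lambda-z)^{-1}\delta_0\rangle$. Let $g'$ be the same
quantity with $\omega_0$ replaced by $0$. Then $g'$ does not depend on
$\omega_0$, and $\Im g'>0$. The resolvent identity reads
$g=g'-\lambda\omega_0g'g$. Thus $g=(\lambda\omega_0-\zeta)^{-1}$, where
$\zeta=-1/g'$ lies in the upper half plane. Since
$\int_\R\Im(\lambda v-\zeta)^{-1}\,dv=\pi/\lambda$, integrating over $\omega_0$
first shows that
\[
 \pi^{-1}\,\E\,\Im g\le\lambda^{-1}\|\rho\|_\infty .
\]
As a function of $t$, the left hand side is the density of the convolution of
$N_\lambda$ with the Cauchy law of width $\eta$. These convolutions converge
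weakly to $N_\lambda$ as $\eta\downarrow0$. This proves the bound for open
intervals, and hence for all bounded intervals.
\end{proof}

\section{Integral Bound}\label{app:integral}

We use a layer cake formula, as in \cite[Appendix~B]{FH26a}.

\begin{lemma}\label{lem:J}
Assume \eqref{eq:regular}. Then for all $\delta>0$
\[
 J(E,\delta)\le
 \begin{cases}
  \Gamma(1+|\ln\delta|), & \alpha=1,\\[2pt]
  \Gamma(1-\alpha)^{-1}\delta^{\alpha-1}, & \alpha<1 .
 \end{cases}
\]
\end{lemma}

\begin{proof}
We have
\[
 \frac1{|t-E-i\delta|}\le\frac1{\max\{|t-E|,\delta\}}
 =\int_\delta^\infty1_{\{|t-E|\le r\}}\,\frac{dr}{r^2}.
\]
Integration against $N_0$ gives
\[
 J(E,\delta)\le\int_\delta^\infty\min\{1,\Gamma r^\alpha\}\,\frac{dr}{r^2}.
\]
For $\alpha<1$, bound the minimum by $\Gamma r^\alpha$. For $\alpha=1$, bound it
by $\Gamma r$ when $r\le1$ and by $1$ when $r>1$. The integral is then at most
$\Gamma|\ln\delta|+1$, and $\Gamma\ge1$.
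\end{proof}

\end{document}
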